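\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\BS}{\mathfrak S}\newcommand{\bb}{\mathfrak B}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\HH}{\mathbb H}
\newcommand{\Gm}{\mathbb G_m}\newcommand{\lam}{\lambda}\newcommand{\fu}{\mathfrak u}
\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}\newcommand{\cO}{\mathcal O}\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\hf}{hf}\DeclareMathOperator{\gfd}{gfd}
\DeclareMathOperator{\res}{res}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Tensor superspace and the Brauer algebra]{The annihilator of tensor superspace in the Brauer algebra}
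\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be an orthosymplectic superspace of dimension $(m|2n)$, with $m,n\geq1$, over a field of characteristic $p>2$. We prove that the annihilator of $V^{\otimes r}$ in the Brauer algebra $\bb_r(m-2n)$ is characteristic free for every $r$ if and only if $p>m+2n$. The same inequality is necessary and sufficient for the Brauer algebra to give all $OSp(V)$-endomorphisms of $V^{\otimes r}$ for every $r$. For all $m,n,p$ we also find the exact degree in which the annihilator first becomes nonzero.
\end{abstract}
\maketitle

\section{Introduction}

Let $\bb_r$ be the free $\Z$-module on the Brauer $r$-diagrams, that is, on the perfect matchings of $\{1,\dots,2r\}$. For a field $K$ and $\delta\in K$, stacking diagrams and replacing each loop by $\delta$ makes $\bb_{r,K}=K\otimes\bb_r$ into the Brauer algebra $\bb_r(\delta)_K$. The symmetric group $\BS_{2r}$ permutes the diagrams, and $\bb_{r,\Q}=\bigoplus_{\lam\vdash r}S_\Q^{2\lam}$ is a multiplicity-free sum of Specht modules. For $m,n\geq0$ put
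$$\cL_r^{m|n}:=\bb_r\cap\bigoplus_{\lam\vdash r,\ \lam_{m+1}>n}S_\Q^{2\lam}.$$
This $\BS_{2r}$-submodule is a direct summand of $\bb_r$ as a $\Z$-module.

Let $K$ have characteristic $p\neq2$. Our statements are insensitive to field extension, so we take $K$ algebraically closed. Let $V=V_0\oplus V_1$ be a superspace of dimension $(m|2n)$ with a nondegenerate even form, symmetric on $V_0$ and alternating on $V_1$. The supergroup $G=OSp(V)$ has even part $G_0=O(V_0)\times Sp(V_1)$. The odd part $Y\cong V_0\otimes V_1$ of its Lie superalgebra consists of the odd endomorphisms $y$ with $(yu,v)=-(-1)^{|u|}(u,yv)$. A vector is $G$-invariant if it is fixed by $G_0$ and killed by $Y$. There is a natural homomorphism
$$\varphi:\bigl(\bb_r(m-2n)_K\bigr)^{op}\longrightarrow\End_G(V^{\otimes r}).$$
It is understood in two situations.

\begin{lem}[\cite{DP,DDH,Hu,DH}]\label{classical}
If $mn=0$, then $\varphi$ is surjective and $\Ker\varphi=K\otimes\cL_r^{m|n}$.
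\end{lem}

\begin{lem}[\cite{LZ1,LZ2,Z}]\label{zero}
If $p=0$, then $\varphi$ is surjective and $\Ker\varphi=K\otimes\cL_r^{m|n}$.
\end{lem}

The description of the kernel for $m=0$ is the main theorem of Hu \cite{Hu}, and Doty and Hu \cite{DH} treated $n=0$. Cellular bases in these cases were later given in \cite{BEG}, and generators in characteristic zero are studied in \cite{Z,C1}. For $mn\neq0$ and $p>0$, Coulembier \cite{C2} showed that $\varphi$ is bijective when $p>r$ and $m,n\geq r$. The closest work to ours is that of Coulembier, Etingof, Kleshchev and Ostrik \cite{CEKO} on $GL(m|n)$. They determined when $K\BS_r$ acts faithfully on tensor superspace, and showed that for $mn\neq0$ surjectivity in all degrees forces $p>m+n$. They left the converse open.

We determine exactly when Hu's theorem extends to superspace. For $m,n\geq1$ and $p>2$, \emph{each of the two conclusions of Lemma \ref{classical} holds for all $r$ if and only if $p>m+2n$} (Theorem \ref{main}). The degree $r$ is arbitrary, and in particular may be far larger than $p$. We also show that $\varphi$ is injective if and only if $r<(m+1)(n+1)-\theta(m,n)$ (Theorem \ref{faithful}), where
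\begin{equation}\label{theta}
\theta(m,n):=\max\{uv\mid 0\leq u\leq m,\ 0\leq v\leq n,\ u+2v=m+2n+3-p\}.
\end{equation}
Here $u,v$ are integers and the maximum of the empty set is $0$. Lemmas \ref{classical} and \ref{zero} are used in the proofs. We do not construct a basis of $\cL_r^{m|n}$ when $mn\neq0$, and we do not treat $GL(m|n)$.

Theorem \ref{faithful} is the orthosymplectic counterpart of \cite[Theorem A]{CEKO}, with a different proof, and we deduce the failure of surjectivity from it as is done there. For sufficiency we localize the relative cochain complex of $G$ (cf.\ \cite{BKN}) on the space $Y$. Passing to the homology of an odd element is the construction of Duflo and Serganova \cite{DS}. Bounding local cohomology by weights, one stratum at a time, is an idea taken from Teleman \cite{Te}. Lemma \ref{nonsquare} was suggested by the support theory of \cite{DK}.

From now on $p>2$.

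\section{The $\BS_{2r}$-module $\bb_r$}

We allow matchings on any finite set, and multiply matchings on disjoint sets by taking their union. The \emph{hafnian} $\hf(A)$ is the sum of all matchings of $A$. For disjoint ordered sets $B,C$ of equal size, $\det(B,C)$ is the signed sum of the matchings given by bijections $B\to C$. We write $\sigma_A^+$ and $\sigma_A^-$ for the symmetrizer and antisymmetrizer on $A$, without denominators.

Choose an orthonormal basis $e_i$ of $V_0$ and a symplectic basis $f_j,f_j'$ of $V_1$, and put
$$\omega_0=\sum e_i\otimes e_i,\qquad\omega_1=\sum(f_j\otimes f_j'-f_j'\otimes f_j),\qquad\omega=\omega_0+\omega_1.$$
The group $\BS_{2r}$ acts on $V^{\otimes2r}$ by the sign rule. Placing $\omega$ along each edge defines an $\BS_{2r}$-map $\phi:\bb_{r,K}\to V^{\otimes2r}$. The form identifies $\phi$ with $\varphi$. Let $J_{m|n}$ be its kernel. By Lemma \ref{zero}, $K\otimes\cL_r^{m|n}\subseteq J_{m|n}$.

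Give $\bb_{r,K}$ the bilinear form for which the diagrams are orthonormal. Consider the basis tensor with $e_i$ in the positions $A_i$, with $f_j$ in the positions $B_j$, and with $f_j'$ in the positions $C_j$. Its coefficient in $\phi(f)$ vanishes unless all $|A_i|$ are even and all $|B_j|=|C_j|$. In that case it is, up to sign, the pairing of $f$ with
\begin{equation}\label{product}
\hf(A_1)\cdots\hf(A_m)\det(B_1,C_1)\cdots\det(B_n,C_n).
\end{equation}
So $J_{m|n}$ is the orthogonal complement of these products, in which empty sets are allowed.

We need the explicit form of Lemma \ref{classical} (see \cite{Hu,DH,BEG}). The kernel $J_{0|n}$ is spanned by the products of a matching with some $\hf(A)$, $|A|>2n$. The kernel $J_{m|0}$ is spanned by the products of a matching with some $\det(B,C)$, $|B|>m$.

\begin{lem}\label{box}
Let $a,b\geq1$ and $a+b<p$. Suppose that a $K\BS_N$-module is killed by all symmetrizers on $a+1$ points and all antisymmetrizers on $b+1$ points. Then each of its composition factors is a projective Specht module $S^\mu$, where $\mu$ has at most $a$ columns and $b$ rows.
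\end{lem}

\begin{proof}
By induction on $N$, a composition factor is a quotient of the module induced from some $S^\nu$, where $\nu\vdash N-1$ fits in this box. The induced module is filtered by the $S^\mu$ with $\mu$ obtained by adding a node to $\nu$. All hook lengths of $\mu$ are at most $a+b<p$, so $S^\mu$ is simple and projective. If $\mu$ has $b+1$ rows, the antisymmetrizer on the first column multiplies a polytabloid by $(b+1)!\neq0$, so $S^\mu$ cannot be our factor. Tensoring with the sign gives the bound on columns.
\end{proof}

\begin{lem}\label{numerical}
For $m,n\geq1$, the numbers $\alpha=\theta(m,n)-\theta(m-1,n)$ and $\beta=\theta(m,n)-\theta(m,n-1)$ are nonnegative, and $2\alpha+\beta\geq m+2n+1-p$.
\end{lem}

\begin{proof}
Put $s=m+2n+3-p$. If $s\leq2$, all three values of $\theta$ vanish. Otherwise the sets in \eqref{theta} are nonempty, and we choose optimal pairs $(u',v')$ for $(m-1,n)$ and $(u'',v'')$ for $(m,n-1)$. The pairs $(u'+1,v')$ and $(u'',v''+1)$ are allowed for $(m,n)$, so $\alpha\geq v'$ and $\beta\geq u''$. As $u''+2v''=s-2$, it suffices to prove $v'\geq v''$.

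If $v'<v''$, then $u'\geq u''+3$. So $(u'-2,v'+1)$ is allowed for $(m-1,n)$, and $(u''+2,v''-1)$ is allowed for $(m,n-1)$. Optimality gives $u'\leq2v'+2\leq2v''\leq u''+2$, a contradiction.
\end{proof}

\begin{prop}\label{exchange}
Let $k+2l=p$ with $1\leq k\leq m$ and $1\leq l\leq n$, and put $v=n+1-l$. Then $J_{m|n}\neq0$ in degree $r=(m+1)l+vk$.
\end{prop}

\begin{proof}
Put $Q=\bb_{r,K}/(J_{k|0}+J_{0|l})$. It is a subquotient of the tensor spaces of both $K^{k|0}$ and $K^{0|2l}$. So it is killed by antisymmetrizers on $k+1$ points and by symmetrizers on $2l+1$ points. We show that the products \eqref{product} do not span $Q$.

Let $\Pi=(F_1,\dots,F_{m+1},E_1,\dots,E_{2v})$ be a partition of the $2r$ points with $|F_i|=2l$ and $|E_j|=k$. Put
$$\pi_\Pi=\prod_i\sigma_{F_i}^+\prod_j\sigma_{E_j}^-,\qquad z=\prod_{i=1}^{m+1}\hf(F_i)\prod_{j=1}^v\det(E_{2j-1},E_{2j}).$$
Then $\pi_\Pi z$ is a nonzero multiple of $z$. Fix a matching $D_0$ occurring in $z$, and let $\chi(D)=k^c$, where $c$ is the number of loops in $D\cup D_0$. Since $k=-2l$ in $K$, this is the contraction of $\phi(D)$ along $D_0$ for both $K^{k|0}$ and $K^{0|2l}$. So $\chi$ is defined on $Q$. As
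$$\chi(z)=\pm\bigl(k(k+2)\cdots(p-2)\bigr)^{m+1}(k!)^v\neq0,$$
we have $\pi_\Pi Q\neq0$.

Let $w\in Q$ be the nonzero image of a product \eqref{product}. It is symmetric in $m$ sets $A_i$ of size at most $2l$. It is antisymmetric in $2n$ sets of size at most $k$, which we rename $B_1,\dots,B_{2n}$. We prove that $\pi_\Pi w=0$ for all $\Pi$, by downward induction on
$$\nu(\Pi)=\sum_{i\leq m}|A_i\cap F_i|+\sum_{j\leq2v}|B_j\cap E_j|.$$
Suppose $c\in A_i\setminus F_i$. As $\sigma^+_{F_i\cup\{c\}}$ kills $Q$, we have
$$\pi_\Pi\Bigl(1+\sum_{a\in F_i}(a\,c)\Bigr)w=0.$$
If $a\in A_i$, then $(a\,c)w=w$. Otherwise $\pi_\Pi(a\,c)=(a\,c)\pi_{\Pi'}$ with $\nu(\Pi')>\nu(\Pi)$. Hence $(1+|A_i\cap F_i|)\pi_\Pi w=0$, and the scalar lies between $1$ and $2l<p$. The same argument, with signs, applies if $B_j\not\subseteq E_j$ for some $j\leq2v$.

In the remaining case, the $2l$ points of $F_{m+1}$ lie in the $2l-2$ sets $B_j$ with $j>2v$. Two of them lie in the same set, so $\sigma^+_{F_{m+1}}w=0$.
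\end{proof}

\begin{thm}\label{faithful}
For all $m,n\geq0$, the map $\varphi$ is injective if and only if
$$r<\kappa(m,n):=(m+1)(n+1)-\theta(m,n).$$
\end{thm}

\begin{proof}
Adding an edge shows that a nonzero kernel persists in higher degrees. If $\theta(m,n)=0$, then $\cL_r^{m|n}\neq0$ for $r=\kappa(m,n)$. If $\theta(m,n)=uv>0$, apply Proposition \ref{exchange} with $k=m+1-u$ and $l=n+1-v$. So $\varphi$ is not injective for $r\geq\kappa(m,n)$.

For the converse we use induction on $m+n$. By Lemma \ref{classical} we may assume $m,n\geq1$. Suppose $0\neq f\in J_{m|n}$ has degree $r<\kappa(m,n)$; necessarily $r\geq1$. Let $\partial_w$ be the adjoint of multiplication by $w$. Let $a\geq1$ be maximal such that $\partial_{\hf(A)}f\neq0$ for some $A$ of size $2a$. Let $b\geq1$ be maximal such that $\partial_{\det(B,C)}f\neq0$ for some $B,C$ of size $b$.

By \eqref{product}, these two elements lie in $J_{m-1|n}$ and $J_{m|n-1}$. Hence $r-a\geq\kappa(m-1,n)$ and $r-b\geq\kappa(m,n-1)$. In the notation of Lemma \ref{numerical}, this gives $a\leq n-\alpha$ and $b\leq m-\beta$. So $a\leq n$, $b\leq m$ and $2a+b<p$.

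By maximality, $f\in J_{0|a}^\perp\cap J_{b|0}^\perp$. These two modules are quotients of the tensor spaces of $K^{0|2a}$ and $K^{b|0}$, so Lemma \ref{box} gives $r\leq ab$. On the other hand $0\neq\partial_{\hf(A)}f\in J_{m-1|n}\subseteq J_{b-1|a}$. Thus $r-a\geq\kappa(b-1,a)=b(a+1)$, a contradiction.
\end{proof}

\section{The tensor superspace $V^{\otimes r}$}

In this section we prove the main theorem. Put $X=V^{\otimes2r}$, $A=X^G$ and $R=\phi(\bb_{r,K})\subseteq A$. Until Theorem \ref{main} we assume that $p>m+2n$.

Regard $Y$ as an ordinary affine space. Let $C=(K[Y]\otimes X)^{G_0}$ be the space of equivariant polynomial maps $\psi:Y\to X$, graded by degree, and put $(D\psi)(y)=y\psi(y)$. Since $y^2\in\operatorname{Lie}G_0$ commutes with $y$, equivariance gives $D^2=0$. Let $H$ be the cohomology of $C$. Then $H^0=A$.

Put $d=\min(\lfloor m/2\rfloor,n)$. The operator $y^2|_{V_1}$ lies in $\mathfrak{sp}(V_1)$ and has rank at most $m$. So its characteristic polynomial is $T^{2n-2d}P_y(T^2)$, where
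$$P_y(T)=T^d+t_1(y)T^{d-1}+\dots+t_d(y),\qquad\deg t_i=4i.$$
Let $\Lambda_k=K[t_1,\dots,t_k]$, viewed as a quotient of the polynomial ring $\Lambda=\Lambda_d$. Let $\mathfrak m=(t_1,\dots,t_d)$. Then $H$ is a graded $\Lambda$-module. The zero set $\cN\subseteq Y$ of $\mathfrak m$ consists of the nilpotent elements.

\begin{lem}\label{orbits}
1) The set $\cN$ is a finite union of $G_0$-orbits, each stable under scaling.

2) If $\dim V=(2k|2k)$, then $K[Y]^{G_0}=\Lambda_k$.
\end{lem}

\begin{proof}
Suppose that $y$ and $gyg^{-1}$ lie in $Y$, where $g\in GL(V_0)\times GL(V_1)$. Then $g^*g$ commutes with $y$. It has a square root $z$ which is a polynomial in $g^*g$, and $gz^{-1}\in G_0$. So the two elements are $G_0$-conjugate. Part 1) now follows from the homogeneous Jordan normal form.

In 2), it follows that a general $y$ is conjugate to $\bigoplus_{i=1}^ka_iy_0$, where $y_0$ is a fixed element in dimension $(2|2)$ with $y_0^4=1$. Its orbit depends only on the set $\{a_i^4\}$. So invariants restrict injectively to symmetric polynomials in the $a_i^4$, and the $t_i$ restrict to generators of these.
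\end{proof}

Let $\check C=\bigotimes_{i=1}^d(\Lambda\to\Lambda[t_i^{-1}])$ be the complex computing local cohomology at $\mathfrak m$. Let $H_\cN$ be the cohomology of the total complex $\check C\otimes_\Lambda C$.

\begin{lem}\label{key}
We have $H^i_\cN=0$ for $i>0$. There is a surjection $X^{G_0}\to H^0_\cN$, which is natural for $G$-homomorphisms between even tensor powers of $V$.
\end{lem}

We postpone the proof to Section 4.

Fix $d$ mutually orthogonal nondegenerate subspaces of $V$ of dimension $(2|2)$. For $0\leq k\leq d$, let $V''$ be the sum of the first $k$ of them and let $V'=(V'')^\perp$. We mark objects attached to $V'$ and $V''$ by primes, and write $A_k=A'$ and $R_k=R'$. Put $A_{d+1}=0$. The projections $A_k\to A_{k+1}$ map $R_k$ onto $R_{k+1}$ for $k<d$.

Restrict $\psi\in C$ to $Y'\times Y''$ and project its values to $X'$. By Lemma \ref{orbits}, this is a chain map $\res_k:C\to C'\otimes\Lambda_k$. Composing with the projection of $H'$ onto its degree zero part gives a $\Lambda$-linear map
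$$\rho_k:H\longrightarrow A_k\otimes\Lambda_k.$$
All these maps are given by restriction and projection. They therefore have the following properties for $h\in H$.
\begin{itemize}
\item[(a)] Setting $t_{k+1}=0$ in $\rho_{k+1}(h)$ gives the image of $\rho_k(h)$ in $A_{k+1}\otimes\Lambda_k$.
\item[(b)] The element $(\rho_j'\otimes1)\res_k(h)$ is the image of $\rho_{j+k}(h)$ under the map $\Lambda_{j+k}\to\Lambda_j\otimes\Lambda_k$ given by multiplying polynomials.
\end{itemize}

\begin{prop}\label{induction}
If $p>m+2n$, then $\bigcap_{k=0}^d\Ker\rho_k=0$ and $A=R$. Moreover $\dim A$ is the same as in characteristic zero.
\end{prop}

\begin{proof}
If $mn=0$, then $H=A$ and Lemma \ref{classical} applies. Let $m,n\geq1$, and use induction on $\dim V$. Put $\cK_k=\bigcap_{j>k}\Ker\rho_j$, so that $\cK_0\subseteq\dots\subseteq\cK_d=H$.

\smallskip
\emph{Step 1. For $k\geq1$, the $\Lambda$-module $\cK_k/\cK_{k-1}$ is a direct sum of copies of $\Lambda_k$ generated in degree zero.}

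Put $N_k=\Ker(A_k\to A_{k+1})$. By (a), $\rho_k$ embeds the quotient in $N_k\otimes\Lambda_k$. By induction $A_k=R_k$, so every element of $N_k$ lifts to $R\subseteq H^0$. The lift lies in $\cK_k$. Hence the embedding is onto.

\smallskip
\emph{Step 2. Every $h\in\cK_0$ is killed by a power of $\mathfrak m$.}

A closed point of $\Spec\Lambda$ other than the origin is a monic polynomial with $k\geq1$ nonzero roots, counted with multiplicity. Let $\Spec B$ be the variety of pairs $(P',P'')$ of coprime monic polynomials of degrees $d-k$ and $k$, with $P''(0)\neq0$. Multiplication $\Spec B\to\Spec\Lambda$ is \'etale, and its image contains our point. So it suffices to prove that $h$ vanishes in $H\otimes_\Lambda B$.

On $Y\times_\Lambda\Spec B$, the Cayley--Hamilton theorem gives $y^MP'(y^4)P''(y^4)=0$ for large $M$. The two factors $T^MP'(T^4)$ and $P''(T^4)$ are comaximal. They therefore split $V$ into two graded subbundles, which are orthogonal because $y^4$ is self-adjoint. The second has rank $(2k|2k)$, and $y$ is invertible on it.

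This defines an equivariant map to the variety $G_0/(G_0'\times G_0'')$ of such decompositions. Its fibre is $(Y'\times Y'')\times_{\Lambda'\otimes\Lambda_k}\Spec B$. Invariants commute with flat base change, so
$$C\otimes_\Lambda B\cong\bigl(K[Y'\times Y'']\otimes X\bigr)^{G_0'\times G_0''}\otimes_{\Lambda'\otimes\Lambda_k}B.$$
Expand $X=(V'\oplus V'')^{\otimes2r}$. Let $\gamma$ be the odd operator on $V''$ equal to $(y'')^{-1}$ on $V_0''$ and to zero on $V_1''$. Then $y''\gamma+\gamma y''=1$. Applied in one tensor position, with the sign rule, $\gamma$ contracts every summand having a factor $V''$. Thus $\res_k$ induces
$$H\otimes_\Lambda B\cong(H'\otimes\Lambda_k)\otimes_{\Lambda'\otimes\Lambda_k}B.$$
By (b), all $\rho_j'\otimes1$ kill $\res_k(h)$. So $\res_k(h)=0$ by induction.

\smallskip
\emph{Step 3. Local cohomology.}

The double complex $\check C\otimes C$ has finitely many columns. It gives a spectral sequence
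$$E_2^{a,b}=H^a_{\mathfrak m}(H)_b\ \Longrightarrow\ H_\cN^{a+b}.$$
The local cohomology of $\Lambda_k$ lies in cohomological degree $k$ and internal degrees at most $-2k(k+1)$. By Steps 1 and 2, $E_2^{0,\bullet}=\cK_0$, and $E_2^{a,b}=0$ when $a\geq1$ and $a+b\geq0$. Hence $H^b_\cN$ maps onto the degree $b$ part of $\cK_0$ for each $b\geq0$.

By Lemma \ref{key}, $\cK_0$ lies in degree zero. This proves $\bigcap_k\Ker\rho_k=0$. With Step 1 it also gives $H^1=0$. Finally $A=R+\cK_0$, because $R$ maps onto $A_1$. So there is a natural map
\begin{equation}\label{norm}
\nu:X^{G_0}\to A\qquad\text{with}\qquad A=R+\nu(X^{G_0}).
\end{equation}

\emph{Step 4. Base change.}

The spaces $C^0$ and $C^1$ consist of $G_0$-invariants in sums of tensor products of natural modules. By Lemma \ref{classical}, they are reductions of the corresponding lattices over $\Z_{(p)}$. Since $H^1=0$,
$$\rank(D|C^0_K)=\dim\Ker(D|C^1_K)\geq\dim\Ker(D|C^1_\Q)\geq\rank(D|C^0_\Q).$$
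Rank cannot increase on reduction, so equality holds. Thus $A$ is the reduction of a lattice in $A_\Q$. By Lemma \ref{zero}, $A_\Q\cong\bigoplus_{\lam_{m+1}\leq n}S_\Q^{2\lam}$.

\smallskip
\emph{Step 5. $A=R$.}

Suppose that $r$ is minimal with $A\neq R$. Let $I\subseteq X^{G_0}$ be spanned by the tensors obtained by inserting $\omega$, in any two positions, into a $G_0$-invariant of degree $2r-2$. Naturality and minimality give $\nu(I)\subseteq R$. By \eqref{norm}, $A/R$ is a quotient of the $\BS_{2r}$-module $X^{G_0}/I$.

By Lemma \ref{classical}, $X^{G_0}$ is spanned by matchings whose edges carry $\omega_0$ or $\omega_1$. Modulo $I$ we may replace $\omega_0$ by $-\omega_1$ on any edge. So $X^{G_0}/I$ is a subquotient of both $V_0^{\otimes2r}$ and $V_1^{\otimes2r}$. By Lemma \ref{box}, each composition factor of $A/R$ is a projective $S^\mu$, where $\mu$ has at most $m$ rows.

By Step 4, such a module occurs in $A$ once if all parts of $\mu$ are even, and otherwise not at all. In the first case it also occurs in $\bb_{r,K}/J_{m|0}$ by Lemma \ref{classical}, and this is a quotient of $R$. So it cannot occur in $A/R$, a contradiction.
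\end{proof}

We can now state the main result.

\begin{thm}\label{main}
Let $m,n\geq1$ and $p>2$.

1) If $p>m+2n$, then for every $r$ the map $\varphi$ is surjective and $\Ker\varphi=K\otimes\cL_r^{m|n}$. In particular,
$$\dim\Ker\varphi=\sum_{\lam\vdash r,\ \lam_{m+1}>n}\dim S_\Q^{2\lam}.$$

2) If $p\leq m+2n$, then for every $r\geq\kappa(m,n)$ the map $\varphi$ is not surjective and $\Ker\varphi\supsetneq K\otimes\cL_r^{m|n}$.
\end{thm}

\begin{proof}
In 1), Proposition \ref{induction} shows that $\varphi$ is surjective and has the same rank as in characteristic zero. Its kernel contains $K\otimes\cL_r^{m|n}$, so they are equal.

In 2), put $l=\min(n,(p-1)/2)$ and $k=p-2l$. Then $1\leq k\leq m$, so $\theta(m,n)\geq(m+1-k)(n+1-l)>0$. For $r=\kappa(m,n)$ we therefore have $\cL_r^{m|n}=0$, while $\Ker\varphi\neq0$ by Theorem \ref{faithful}.

Adding an edge, and joining two points by an edge, both preserve $\Ker\varphi$ and $\cL^{m|n}$. For $r\geq1$, adding an edge is undone by joining one of its ends to an old point. So the inclusion stays strict for all larger $r$. The rank of $\varphi$ is then smaller than in characteristic zero. The dimension of the invariants cannot drop on reduction, so $\varphi$ is not surjective.
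\end{proof}

\begin{rem}
By Theorem \ref{main}, the cokernel of $\phi$ over $\Z[1/(m+2n)!]$ is torsion-free. So the description of the annihilator in 1) holds over every commutative ring in which $(m+2n)!$ is invertible.
\end{rem}

\section{Proof of Lemma \ref{key}}

We keep the assumption $p>m+2n$, and first recall some facts about cohomology.

Let $L$ be a product of general linear, orthogonal and symplectic groups. The good filtration dimension $\gfd F$ of an $L$-module is the least length of a right resolution by modules having a good filtration for $L^\circ$. It is finite if $\dim F<\infty$, and $H^a(L,F)=0$ for $a>\gfd F$. It is subadditive on tensor products, and does not increase on taking summands or extensions (\cite{FP}, \cite[II.4]{Ja}). Restriction from $GL(M)$ to $SO(M)$ or $Sp(M)$ preserves good filtrations \cite{Br}.

Let $M,M'$ be natural modules of factors of $L$, or their duals, of dimension less than $p$. We use three facts.
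\begin{itemize}
\item[(G1)] Symmetric and exterior powers of $M\otimes M'$ have good filtrations. This follows from the Cauchy filtrations.
\item[(G2)] A polynomial $GL(M)\times GL(M')$-module of bidegree $(j,j)$ has $\gfd\leq(\dim M+\dim M'-2)j/p$ over $L$. This follows from Parker's theorem \cite{Pa} that the Schur algebra $S(k,j)$ has good filtration dimension $(k-1)\lfloor j/p\rfloor$ when $p>k$.
\item[(G3)] The cohomology of a vector group $\fu$ is, equivariantly,
$$\textstyle\bigwedge(\fu^*)\otimes\bigotimes_{i\geq1}\bigl(\bigwedge(\fu^{*(i)})\otimes S(\fu^{*(i)})\bigr).$$
Exterior generators have degree $1$ and symmetric generators have degree $2$ \cite[I.4.27]{Ja}. We call the generators with $i\geq1$ \emph{twisted}.
\end{itemize}

Next we localize $C$. Let $\Gm$ scale $Y$. A \emph{sheaf} will mean a $G_0\times\Gm$-equivariant quasi-coherent sheaf on an invariant locally closed subvariety of $Y$. For a closed invariant subset $Z$, let $H^a_Z(\cF)$ be the derived functors of $\Gamma_Z(\cF)^{G_0}$. They are graded by $\Gm$, and we write $H^a_Z(\cF)_b$ for the part of degree $b$.

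Write $y^2=\sum q_\alpha(y)b_\alpha$ in a basis of $\operatorname{Lie}G_0$. The operator $q=\sum q_\alpha b_\alpha$ acts on every sheaf. It is $\cO$-linear, because the vector field $[y^2,y]$ is zero. It is natural, has degree $2$, and kills $G_0$-invariant sections. A \emph{curved sheaf} is a sheaf with an $\cO$-linear $G_0$-equivariant endomorphism $D$ of degree $1$ such that $D^2=q$. The basic example is $\cO\otimes X$ with $D=y$.

Curved sheaves form an abelian category. The functor forgetting $D$ has the exact right adjoint $\mathcal I\mapsto\mathcal I\oplus\mathcal I(1)$, with $D(u,v)=(v,qu)$. So each curved sheaf $\cF$ has an injective resolution $\cJ^\bullet$ whose terms have this form, with $\mathcal I$ an injective sheaf. Since $q$ kills invariants, $\Gamma_Z(\cJ^a)^{G_0}_b$ is a double complex. Let $\HH_Z(\cF)$ be the cohomology of its direct sum total complex. We omit $Z$ when it is the whole subvariety.

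This total complex is the union of the subcomplexes $b\geq b_0$, each of which has a convergent spectral sequence starting with $H^a_Z(\cF)_b$. Consequently
\begin{equation}\label{vanish}
\HH^i_Z(\cF)=0\quad\text{if }H^a_Z(\cF)_b=0\text{ whenever }a+b=i.
\end{equation}
For the same reason, $\HH_Z$ can be computed from any resolution by curved sheaves whose underlying sheaves are acyclic. It therefore inher its from $H_Z$ the long exact sequences for short exact sequences and for excision, and compatibility with closed embeddings and increasing unions.

The complex $\check C\otimes\cO\otimes X$ computes local cohomology along $\cN$. Its terms are acyclic by (G1), so $H_\cN=\HH_\cN(\cO\otimes X)$.

By Lemma \ref{orbits}, we may remove the orbits in $\cN$ one at a time, starting with $\{0\}$, each being closed in what remains of $Y$. Let $O$ be an orbit of codimension $c$, with normal bundle $N$. The only nonzero local cohomology sheaf of $\cO\otimes X$ along $O$ is in degree $c$. Filtering it by the annihilators of the powers of the ideal of $O$ gives the curved sheaves
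$$\cF_j=\det N\otimes\Gamma^jN\otimes X\qquad(j\geq0)$$
on $O$. Here $\Gamma^j$ is the divided power, and normal vectors have internal degree $-1$. The exact sequences now reduce Lemma \ref{key} to the following assertion, in which the identification is natural in $X$:
\begin{equation}\label{claim}
\begin{gathered}
\HH^i(\cF_j)=0\text{ for }i\geq-c,\\
\text{except that }\HH^{-c}(\cF_0)=X^{G_0}\text{ when }O=\{0\}.
\end{gathered}
\end{equation}

For $O=\{0\}$ we have $N=V_0\otimes V_1$ and $D=0$, and $G_0$ acts trivially on $\det N$. The sheaf $\cF_j$ lies in internal degree $-c-j$. By (G2), $\gfd(\Gamma^jN\otimes X)<j$ for $j\geq1$, and $X$ has a good filtration. So \eqref{claim} follows from \eqref{vanish}.

Now let $0\neq x\in O$. Let $\widetilde S$ and $S$ be the stabilizers of $x$ in $G_0\times\Gm$ and in $G_0$, so that $\widetilde S/S=\Gm$. Taking the fibre $F$ at $x$ identifies sheaves on $O$ with $\widetilde S$-modules, and $H^a(\cF)$ with $H^a(S,F)$.

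\begin{lem}\label{nonsquare}
If $x^2\neq0$, then $\HH(\cF)=0$ for every curved sheaf $\cF$ on $O$.
\end{lem}

\begin{proof}
Let $\Gamma$ be a group of even automorphisms of $V$ commuting with $x$, whose Lie algebra contains $x^2$. Write $\widehat\Gamma$ for the supergroup obtained by adjoining the odd generator $x$. Its quotient by $\Gamma$ is the odd line, whose coordinate is a class $\xi\in H^1(\widehat\Gamma,K)$.

The fibre $F$ is an $\widehat S$-module with $x$ acting as $D$. Its parity is given by the element $(-1_{V_1},-1)\in\widetilde S$. In the double complex defining $\HH(\cF)$, the differential $D$ is exact. So the subcomplex $b\geq b_0$ is quasi-isomorphic to the kernel of $D$ in internal degree $b_0$, which computes $H^*(\widehat S,F)_{b_0}$. Lowering $b_0$ by one induces the connecting map for $0\to F\to K[\widehat S/S]\otimes F\to F\to0$, which is multiplication by $\pm\xi$. It therefore suffices to show that $\xi$ is nilpotent.

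We prove this in $H^*(\widehat\Gamma,K)$ for $\Gamma=E^\times\supseteq S$, where $E$ is the algebra of all even endomorphisms of $V$ commuting with $x$. Split $V$ into $s<p$ homogeneous Jordan chains. Each ends in a vector of $\Ker x$. We grade $V$ by rational numbers so that $x$ has weight $1$. For each parity, order the chains whose last vector has that parity by increasing length. Give these last vectors weights $c_i$ in arithmetic progression, with step $2/s$ and mean zero.

The algebra $E$ has a basis of maps from a chain $i$ to a chain $j$, sending the vector $k$ steps before the end of $i$ to the end of $j$. Such a map has weight $c_j-c_i+k$. Those with $k=0$ between chains of equal length span a complement to the radical. Every other one has weight at least $2/s$:
\begin{itemize}
\item if $k=0$, then chain $j$ is longer than chain $i$;
\item if $k$ is odd, the two ends have opposite parity, so $|c_j-c_i|\leq1-2/s$;
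\item if $k\geq2$ is even, then $|c_j-c_i|\leq2-2/s$.
\end{itemize}
Hence $U=1+E_{>0}$ is the unipotent radical of a Borel subgroup of $\Gamma$, and all its weights are at least $2/s$. By Kempf's vanishing theorem, $\Gamma$ and this Borel subgroup have the same cohomology. The spectral sequences for the quotient by the even part show that the same holds after adjoining $x$. So $H^*(\widehat\Gamma,K)$ embeds in $H^*(\widehat U,K)$.

As $\dim V<p$, the truncated exponentials of the multiples of $x^2$ form a central subgroup $Z\cong\mathbb G_a$ of $U$. Consider the spectral sequence $K[\xi]\otimes H^*(Z,K)\Rightarrow H^*(\widehat Z,K)$. The coordinate of $Z$ does not extend to $\widehat Z$, since $x^2\neq0$. So its differential is a nonzero multiple of $\xi^2$. The twisted generators survive to $E_3$ for weight reasons. Thus $H^*(\widehat Z,K)$ is a subquotient of the tensor product of $K[\xi]/(\xi^2)$ with the algebra on the twisted generators.

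The quotient $\widehat U/\widehat Z=U/Z$ has a central series of vector groups with weights at least $2/s$. All twisted generators in question have degree at most $2$ and weight at most $-2p/s$, and the remaining factors are finite-dimensional. By (G3) and the Hochschild--Serre spectral sequences, the weights of $H^a(\widehat U,K)$ are at most $-ap/s+\mathrm{const}$. But $\xi^a$ has weight $-a$, and $p>s$. So $\xi^a=0$ for large $a$.
\end{proof}

\begin{lem}\label{square}
If $x\neq0$ and $x^2=0$, then $\HH^i(\cF_j)=0$ for all $i\geq-c$ and $j\geq0$.
\end{lem}

\begin{proof}
The subspaces $W=xV_1$ and $W'=xV_0$ are isotropic, of the same dimension $e\geq1$. The element $x$ is a nondegenerate tensor in $W\otimes W'$. Write
$$V_0=W\oplus V_0'\oplus\overline W,\qquad V_1=W'\oplus V_1'\oplus\overline W',$$
with $\overline W,\overline W'$ isotropic and dual to $W,W'$. Put $m'=\dim V_0'$ and $n'=\dim V_1'$. Then $S=L\ltimes U$. Here $L=GL(W)\times O(V_0')\times Sp(V_1')$, and $U$ is the product of the unipotent radicals of the stabilizers of $W$ and $W'$. As $L$-modules, $W'\cong\overline W\cong W^*$ and $\overline W'\cong W$.

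Put
$$s=m'+n'+2e<p,\qquad\vartheta=(m'+e)/s,\qquad1-\vartheta=(n'+e)/s.$$
Let $\eta$ be the rational cocharacter of $G_0$ with weights $\vartheta$ on $W$, $1-\vartheta$ on $W'$, their negatives on $\overline W,\overline W'$, and $0$ on $V'=V_0'\oplus V_1'$. It centralizes $L$, and $x$ has weight $1$. An equivariant map of degree $b$ takes $x$ to a vector of weight $b$. So internal degrees can be computed as $\eta$-weights, provided each normal vector is counted with $\eta-1$.

The group $U$ has a central series with the following vector groups $\fu_\beta$ as factors:
$$\begin{array}{c|cccc}
\fu_\beta&W\otimes V_0'&\bigwedge^2W&W'\otimes V_1'&S^2W'\\\hline
\eta&\vartheta&2\vartheta&1-\vartheta&2-2\vartheta
\end{array}$$
The tangent space $[\operatorname{Lie}G_0,x]$ is the sum of $(W\oplus V_0')\otimes W'$, $W\otimes V_1'$, the skew part of $\overline W\otimes W'$, and the symmetric part of $W\otimes\overline W'$. So the normal space is the sum of the following $L$-modules:
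$$\begin{array}{c|cccccc}
N_\beta&\overline W\otimes\overline W'&\overline W\otimes V_1'&V_0'\otimes\overline W'&V_0'\otimes V_1'&S^2W^*&\bigwedge^2W\\\hline
\eta&-1&-\vartheta&\vartheta-1&0&1-2\vartheta&2\vartheta-1
\end{array}$$
Each entry of either table is a summand of some $M\otimes M'$ as in (G1). Put $k_\beta=\dim M+\dim M'$. Inspection of the tables gives
\begin{equation}\label{margin}
\eta(\fu_\beta)\geq k_\beta/s,\qquad1-\eta(N_\beta)\geq k_\beta/s.
\end{equation}

Let $F$ be a finite-dimensional $\widetilde S$-module. Filter it by $\eta$-weights, so that $U$ acts trivially on the factors. By the Hochschild--Serre spectral sequences, $H^*(S,F)$ is a subquotient of
$$H^*\Bigl(L,\ F\otimes\bigotimes_\beta H^*(\fu_\beta,K)\Bigr).$$
Call the sum of the cohomological degree, the internal degree and the good filtration dimension of a homogeneous tensor factor its \emph{cost}. Adding the costs of the factors bounds $a+b$ whenever they contribute to $H^a(S,F)_b$. We list the costs.
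\begin{itemize}
\item By (G2) and \eqref{margin}, an exterior or symmetric power of $\fu_\beta^{*(i)}$, $i\geq1$, costs at most
$$2+(k_\beta-2)p^{i-1}-k_\beta p^i/s\ \leq\ -k_\beta p^{i-1}(p/s-1)\ <\ 0$$
per generator.
\item By (G1), $\bigwedge^a\fu_\beta^*$ costs $a(1-\eta(\fu_\beta))$.
\item By (G2) and \eqref{margin}, $\Gamma^aN_\beta$ costs at most $a(k_\beta-2)/p-ak_\beta/s\leq0$.
\item The character $\det N$ costs $\eta(\det N)-c$, and $X'=(V')^{\otimes2r}$ costs $0$.
\end{itemize}
The first two items show the following.
\begin{equation}\label{tail}
\text{For fixed $F$ and $i$, }\ H^a(S,F)_{i-a}=0\ \text{ for all large }a.
\end{equation}
Now take $F=\det N\otimes\Gamma^jN\otimes X'$. If $H^a(S,F)_b\neq0$, then
$$a+b+c\ \leq\ \tau:=\eta(\det N)+\sum_\beta\dim\fu_\beta\cdot\max(0,1-\eta(\fu_\beta)).$$
The tables give $\eta(\det N)=-e^2-\vartheta en'-(1-\vartheta)em'+(1-2\vartheta)e$. Hence
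$$\tau=\begin{cases}-e^2+(1-2\vartheta)\binom{e+1}2,&\vartheta\leq1/2,\\[2pt]-e^2+(2\vartheta-1)\binom e2,&\vartheta\geq1/2.\end{cases}$$
Since $0<\vartheta<1$, we have $\tau<0$ in both cases.

Finally, $q=0$ on $O$. The subcomplex $b\geq b_0$ in the definition of $\HH(\cF_j)$ therefore computes the $\widetilde S$-hypercohomology of the complex
$$F_j(b_0)\xrightarrow{\,x\,}F_j(b_0+1)\xrightarrow{\,x\,}\cdots,$$
where $F_j$ is the fibre of $\cF_j$, and $F_j(b)$ is placed in degree $b$. The homology of $x$ on $V$ is $V'$. By the K\"unneth formula, this complex has cohomology $(\det N\otimes\Gamma^jN\otimes X')(b)$ in each degree $b>b_0$. As $\tau<0$, these terms contribute nothing in total degree $i\geq-c$. The cohomology in degree $b_0$ is $(\Ker x)(b_0)$. By \eqref{tail}, it contributes nothing in total degree $i$ once $b_0$ is sufficiently negative. Passing to the union gives $\HH^i(\cF_j)=0$.
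\end{proof}

Lemmas \ref{nonsquare} and \ref{square} establish \eqref{claim} for every nonzero orbit. This completes the proof of Lemma \ref{key}.

\end{document}
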